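# A box-covering proof of the Lee–Seo inequality for multivariate independence polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Seo proved that the multivariate independence polynomial of a graph satisfies $Z_G(\boldsymbol\lambda)\ge\prod_v(1+(d_v+1)\lambda_v)^{1/(d_v+1)}$ for all nonnegative fugacities. We prove this in a few lines. The right side is the volume of a box, and the box is covered by sets whose volumes are the terms of $Z_G$. The equality cases follow from the same picture. We also give a short elementary proof of their stronger inequality for semiproper colourings, valid for any number of colours.

## 1. Introduction

Throughout, $G=(V,E)$ is a finite simple graph, $N(v)$ is the neighbourhood of $v$, and $d_v=|N(v)|$. The family of independent sets, including the empty set, is $\mathcal I(G)$. Empty products equal $1$. The multivariate independence polynomial is
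$$
Z_G(\boldsymbol\lambda)=\sum_{I\in\mathcal I(G)}\prod_{v\in I}\lambda_v .
$$

The main theorem of Lee and Seo [6] is the following.

**Theorem 1** ([6, Theorem 1.1]). *For all $\boldsymbol\lambda\in[0,\infty)^V$,*
$$
Z_G(\boldsymbol\lambda)\ \ge\ \prod_{v\in V}\bigl(1+(d_v+1)\lambda_v\bigr)^{1/(d_v+1)}. \tag{1}
$$
*Equality holds if and only if, for each connected component $C$ of $G$, either $\boldsymbol\lambda$ vanishes on $C$, or $C$ is a clique and $\boldsymbol\lambda$ is constant on $C$.*

Their second main result extends (1) to two colours.

**Theorem 2** ([6, Theorem 1.4]). *For all $\boldsymbol\lambda,\boldsymbol\mu\in[0,\infty)^V$,*
$$
\sum_{\substack{I,J\in\mathcal I(G)\\ I\cap J=\emptyset}}\ \prod_{v\in I}\lambda_v\prod_{u\in J}\mu_u
\ \ge\ \prod_{v\in V}\bigl(1+(d_v+1)(\lambda_v+\mu_v)+d_v(d_v+1)\lambda_v\mu_v\bigr)^{1/(d_v+1)} .
$$

### Previous proofs

Cutler and Radcliffe [2] proved (1) for regular graphs with all $\lambda_v=1$. Sah, Sawhney, Stoner and Zhao [9] proved it for all graphs when the $\lambda_v$ are equal. I know of three approaches to the multivariate statement.

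- **The original proofs [6].** For Theorem 1, Lee and Seo induct by deleting a vertex of maximum degree $\Delta$. This leaves an inequality in $\Delta+1$ fugacities and $\Delta$ degrees. They prove it with two applications of AM–GM and a calculus estimate based on Bernoulli's inequality. A second induction gives the equality cases. Theorem 2 takes several pages, involving a Hessian computation, log-convexity of a dual set, a symmetrisation, and a comparison of implicitly defined functions for consecutive degrees.

- **Lorentzian polynomials and entropy [7].** Lee and Seo later proved the corresponding inequality for every antiferromagnetic spin model, which includes both inequalities above. That proof keeps the induction and the dual set. It replaces the explicit calculations by the theory of Lorentzian polynomials and a strengthening of Shearer's entropy inequality.

- **Local occupancy [4].** Davies, Sandhu, Seo and Tan obtain (1) by integrating an occupancy bound, under the restriction that all $\lambda_v<1/\Delta$.

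### What is new

The statements in this note are known. The contribution is two proofs, which to my knowledge are new. Neither relies on any cited result.

1. Section 2 proves Theorem 1, including the equality cases. The inequality follows from one monomial integral and the union bound. There is no induction, convexity or auxiliary analytic inequality.

2. Section 3, which is independent of Section 2, proves Theorem 2 for any number of colours. It uses induction and the vanishing of one partial derivative at a minimum. The local inequality that carries the difficulty in [6] and [7] is not needed.

## 2. Proof of Theorem 1

### The inequality

Put $r_v=(1+(d_v+1)\lambda_v)^{1/(d_v+1)}\ge1$. Then the right side of (1) is the volume of the box $B=\prod_{v\in V}[0,r_v]$, and
$$
\lambda_v=\int_1^{r_v}t^{d_v}\,dt .
$$
For $I\in\mathcal I(G)$, let $R_I$ be the set of $y\in[0,\infty)^V$ such that
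$$
1\le y_v\le r_v\quad\text{for } v\in I,
\qquad\qquad
y_u\le\prod_{v\in I\cap N(u)}y_v\quad\text{for } u\notin I .
$$

*The volume of $R_I$.* Integrate first over the coordinates outside $I$. All $d_v$ neighbours of a vertex $v\in I$ lie outside $I$, and each contributes one factor $y_v$. Hence
$$
\operatorname{vol}R_I=\prod_{v\in I}\int_1^{r_v}y_v^{d_v}\,dy_v=\prod_{v\in I}\lambda_v .
$$

*The sets $R_I$ cover $B$.* Given $y\in B$, choose an independent set $I$ maximising $\prod_{v\in I}y_v$. The maximum is positive, since the empty set gives $1$. For $v\in I$, comparison with $I\setminus\{v\}$ gives $y_v\ge1$. For $u\notin I$, comparison with the independent set $(I\setminus N(u))\cup\{u\}$ gives $y_u\le\prod_{v\in I\cap N(u)}y_v$. So $y\in R_I$.

Therefore
$$
\prod_{v\in V}r_v=\operatorname{vol}B\ \le\sum_{I\in\mathcal I(G)}\operatorname{vol}R_I=Z_G(\boldsymbol\lambda). \qquad\blacksquare
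$$

For example, let $G$ be a single edge with both fugacities equal to $\lambda$. The proof cuts a square of area $1+2\lambda$ into a unit square and two trapezoids of area $\lambda$, one on each side of the diagonal.

### The equality cases

Both sides of (1) are multiplicative over components. A component with zero fugacities contributes $1$ to each side. A clique on $n$ vertices with constant fugacity $\lambda$ contributes $1+n\lambda$ to each side. So the stated condition is sufficient.

Conversely, suppose that equality holds. The sets $R_I$ cover $B$ and their volumes sum to $\operatorname{vol}B$, so each $R_I\setminus B$ has volume zero. It follows that, for every vertex $u$,
$$
\prod_{v\in I}r_v\le r_u
\quad\text{whenever $I\subseteq N(u)$ is independent and $r_v>1$ for all $v\in I$.} \tag{2}
$$
Indeed, if (2) failed, the points of $R_I$ with $y_u>r_u$ and with $y_v$ close to $r_v$ for each $v\in I$ would form a set of positive volume outside $B$.

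Let $C$ be a component on which $\boldsymbol\lambda$ is not identically zero, so that some $v\in C$ has $r_v>1$. For any neighbour $u$ of such a vertex, (2) with $I=\{v\}$ gives $r_u\ge r_v>1$. Exchanging $u$ and $v$ then gives $r_u=r_v$. By connectivity, the $r_v$ have a common value $r>1$ on $C$.

If two nonadjacent vertices of $C$ had a common neighbour, (2) would give $r^2\le r$, which is false. So $C$ is a clique. Both $d_v$ and $r_v$ are now constant on $C$, and hence so is $\lambda_v$. $\blacksquare$

## 3. Proof of Theorem 2, for any number of colours

It is simplest to treat all colours alike. Fix a finite nonempty set $S$ of colours and numbers $b_i\in[0,1]$ for $i\in S$. An edge with both ends coloured $i$ has weight $b_i$, and every other edge has weight $1$. Given a vector $x_v=(x_{v,i})_{i\in S}\in[0,\infty)^S$ at each vertex, define
$$
W_G(x)=\sum_{\sigma:V\to S}\ \prod_{v\in V}x_{v,\sigma(v)}\prod_{\substack{uv\in E\\ \sigma(u)=\sigma(v)}}b_{\sigma(u)} .
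$$
For $z\in[0,\infty)^S$, put $P_n(z)=W_{K_n}(z,\dots,z)$. This is a homogeneous polynomial of degree $n$ with nonnegative coefficients.

**Theorem 3** (a case of [7, Theorem 1.2]). *For every $G$ and every such $x$,*
$$
W_G(x)\ \ge\ L_G(x):=\prod_{v\in V}P_{d_v+1}(x_v)^{1/(d_v+1)} .
$$

To obtain Theorem 2, take $S=\{0,1,2\}$, $b=(1,0,0)$ and $x_v=(1,\lambda_v,\mu_v)$. Then $W_G(x)$ is the left side of Theorem 2, and
$$
P_n(1,\lambda,\mu)=1+n(\lambda+\mu)+n(n-1)\lambda\mu .
$$
Taking $b=(1,0,\dots,0)$ gives Conjecture 4.2 of [6], first proved in [7]. Taking all $b_i$ equal gives the antiferromagnetic Ising and Potts models with arbitrary vertex fields.

**Proof of Theorem 3.** Write $z^{(i)}$ for the vector $z$ with its $i$th coordinate multiplied by $b_i$. Differentiating in $x_{v,i}$ fixes the colour of $v$ to be $i$, so
$$
\frac{\partial W_G}{\partial x_{v,i}}(x)=W_{G-v}(x'),
\qquad
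\frac{\partial P_{d+1}}{\partial z_i}(z)=(d+1)\,P_d\bigl(z^{(i)}\bigr). \tag{3}
$$
Here $x'_u=x_u^{(i)}$ for $u\in N(v)$, and $x'_u=x_u$ for the other vertices of $G-v$. The second identity is the first one summed over the vertices of $K_{d+1}$.

By continuity we may assume that all $b_i>0$. Then $P_n(z)>0$ whenever $z\ne0$. We induct on $|V|$, the case $V=\emptyset$ being trivial. An isolated vertex $v$ contributes the factor $\sum_i x_{v,i}$ to both sides, so assume there is none. Both sides vanish if some $x_v=0$, so consider only those $x$ with every $x_v\neq0$.

*Choose the worst weights.* The ratio $W_G/L_G$ is continuous, and it is unchanged when any one $x_v$ is multiplied by a positive number. By compactness of a product of simplices, it attains its minimum $m$ at some $x$. Rescale so that $P_{d_v+1}(x_v)=1$ for every $v$. We must show that $m\ge1$.

*Choose a vertex and a colour.* Define
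$$
a_{v,i}=P_{d_v}\bigl(x_v^{(i)}\bigr)^{1/d_v}>0,
$$
and choose a pair $(v,i)\in V\times S$ for which $a_{v,i}$ is smallest. We may assume that $x_{v,i}>0$. Indeed, if $x_{v,i}=0$, take any $j$ with $x_{v,j}>0$. Since $b_j\le1$, we have $x_v^{(j)}\le x_v=x_v^{(i)}$ coordinatewise. Hence $a_{v,j}\le a_{v,i}$, and we may replace $i$ by $j$.

*Differentiate.* The function $W_G-mL_G$ is nonnegative and vanishes at $x$. Since $x_{v,i}>0$, its partial derivative in $x_{v,i}$ is zero at $x$. By (3) and our normalisation, this says that
$$
W_{G-v}(x')=m\,P_{d_v}\bigl(x_v^{(i)}\bigr)=m\,a_{v,i}^{\,d_v}.
$$
In $G-v$, each $u\in N(v)$ has degree $d_u-1$ and vector $x_u^{(i)}$, so its factor in $L_{G-v}(x')$ is $a_{u,i}$. Every other factor is $1$. The induction hypothesis and the choice of $(v,i)$ now give
$$
m\,a_{v,i}^{\,d_v}=W_{G-v}(x')\ \ge\ L_{G-v}(x')=\prod_{u\in N(v)}a_{u,i}\ \ge\ a_{v,i}^{\,d_v}.
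$$
Hence $m\ge1$. $\blacksquare$

## 4. Remarks

**Why the proofs are shorter.** The inductions in [6, 7] delete a vertex of maximum degree, sum over its colours, and then have to compare clique partition functions of different orders. In Section 2 the degree enters only through the exact integral of $y_v^{d_v}$, so there is nothing to compare. In Section 3 the vanishing derivative isolates a single colour. The only estimate left is that a product of $d_v$ numbers, each at least $a_{v,i}$, is at least $a_{v,i}^{d_v}$.

**Scope.** Section 3 uses the form of the interaction when it arranges that $x_{v,i}>0$. It does not reprove the later theorem of [7] for arbitrary antiferromagnetic matrices.

**Sources of ideas.** Theorem 1 is an analogue of the Caro–Wei theorem for the independence polynomial, as Davies [3] points out. Section 2 was suggested by the random-ordering proof of that theorem [1]. Relating a partition function to the optimum under random weights is also the theme of the perturbation method of Hazan and Jaakkola [5]. In Section 3, deleting a vertex and updating the weights of its neighbours follows [6, 7, 10], and the second identity in (3) appears in [7]. Optimising vertex weights over a simplex goes back to Motzkin and Straus [8], and the last step is the usual discrete minimum principle.
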